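\documentclass[12pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fK}{\mathfrak K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\rH}{\mathrm H}
\newcommand{\Ainf}{\mathbb A_{\mathrm{inf}}}
\newcommand{\Bdr}{\mathbb B^+_{\mathrm{dR}}}
\newcommand{\Kato}{\mathbf{Kato}}
\newcommand{\Eis}{\mathbf{Eis}}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}

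\begin{document}
\title{Kato's explicit reciprocity law, one factor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\def\abstractname{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte de la loi de r\'eciprocit\'e explicite de Kato, dans la
formulation de Colmez et Wang. Modulo $p^n$, le d\'eveloppement en produit des unit\'es
de Siegel la ram\`ene \`a une identit\'e portant sur les seules fonctions $T$ et $1-T$.
\end{abstract}
\def\abstractname{Abstract}
\begin{abstract}
We give a short proof of Kato's explicit reciprocity law, as formulated by Colmez and
Wang. Modulo $p^n$, the product expansion of the Siegel units reduces it to one identity
involving only the functions $T$ and $1-T$.
\end{abstract}
\tableofcontents

\section{Notation and Introduction}

\subsection{Notation}
Let $p$ be any prime. Fix $\ol\Q\subset\mathbb C$ and $\ol\Q\hookrightarrow\ol\Q_p$, and
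write $\z^\nu=e^{2i\pi\nu}$ for $\nu\in\Q$.

\subsubsection{Adelic objects}
For $c\in\Z_p^*$, let $\langle c\rangle\in\hat\Z^*$ have component $c$ at $p$ and $1$
elsewhere. The set $\bM_2(\Q\otimes\hat\Z)^{(p)}$ consists of the adelic matrices whose
component at $p$ lies in $\GL_2(\Z_p)$. The rows of a matrix $x$ are written
$x_i=(a_i,b_i)$, $i=1,2$.

\subsubsection{$p$-adic objects}
Let $\fK^+=\Q_p\{q/p\}$, with its Gauss valuation $v_p$. Let $\fK$ be its completed field
of fractions and $C$ the completion of $\ol\fK\supset\ol\Q_p$. Choose compatible powers
$q^\nu\in\ol\fK$, $\nu\in\Q$, and put
\[\fK_N=\fK(q^{1/N},\z^{1/N}),\quad \fK_N^+=\fK^+[q^{1/N},\z^{1/N}],\quad
T_N(a,b)=q^{a/N}\z^{b/N}.\]
The residue class of $q/p$ is transcendental, so finite sums satisfy
\begin{equation}\label{gauss}
v_p\Bigl(\sum a_\nu q^\nu\Bigr)=\min_\nu\,(v_p(a_\nu)+\nu)\qquad(a_\nu\in\ol\Q_p).
\end{equation}
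In particular $[\fK_N:\fK]=N\,[\Q_p(\z^{1/N}):\Q_p]$.

Throughout, $M\ge1$ is an integer with $v_p(M)\ge v_p(2p)$, and $N=Mp^n$. We put $K=\fK_M$
and $\fK_{Mp^\infty}=\bigcup_n\fK_{Mp^n}$. The closures in $C$ of $\fK_{Mp^\infty}$ and of
$\bigcup_n\fK^+_{Mp^n}$ are denoted by $L$ and $L^+$.

\subsubsection{Group actions}
Groups act on the left and cohomology is continuous. Put
\[G=\Gal(\ol\fK/K),\qquad P_N=\Gal(\fK_{Mp^\infty}/\fK_N),\qquad P=P_M.\]
Let $\chi$ be the $p$-adic cyclotomic character, and define $u:G\to\Z_p$ by
$\sigma q^{1/p^i}=q^{1/p^i}\z^{u(\sigma)/p^i}$. Then $(u,\chi)$ identifies $P_N$ with
$N\Z_p\rtimes(1+N\Z_p)$. The group $P$ acts on rows, hence on matrices, by
$\sigma(a,b)=(a,au(\sigma)+b\chi(\sigma))$. It acts on $V_p=\Q_pe_1\oplus\Q_pe_2$ through
$(a,b)\leftrightarrow ae_1+be_2$. Let $t=(\z^{1/p^i})_i$ be the generator of $\Z_p(1)$, and
let $V_{k,j}=\Sym^{k-2}V_p\otimes\Q_p(2-j)$.

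\subsection{Introduction}
\subsubsection{Kato's explicit reciprocity law}
Two distributions live on $\bM_2(\Q\otimes\hat\Z)^{(p)}$ (see \S\ref{system}). The first,
$z_{\Kato,c,d}(k,j)$, is a twisted cup product of Kummer classes of Siegel units. The
second, $z^{(p)}_{\Eis,c,d}(k,j)$, is a product of two Eisenstein series. They are related
by a dual exponential map $\exp^*_\Kato$ (see \S\ref{dualexp}). Our purpose is to give a
short proof of this relation, which is the main theorem of Wang's article \cite{W}.

\begin{theo}\label{main}
For all $k\ge2$, $1\le j\le k-1$ and $c,d\in\Z_p^*$,
\[\exp^*_\Kato\bigl(z_{\Kato,c,d}(k,j)\bigr)=z^{(p)}_{\Eis,c,d}(k,j).\]
\end{theo}

The equality is read on test functions, with $\exp^*_\Kato$ taken at any sufficiently
divisible level $M$. Let $A\in\bM_2(\Z)$ have rows $A_i=(\alpha_i,\beta_i)$ and determinant
prime to $p$. Let $z_{M,A}\in\rH^2(G,V_{k,j})$ be the value of $z_{\Kato,c,d}(k,j)$ on
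$A+M\bM_2(\hat\Z)$. By homogeneity (\S\ref{siegel}), the theorem amounts to\footnote{In the
arXiv version of \cite{W}, the definition of $z_{\Eis,c,d}(k,j)$ in \S2.1 carries a factor
$(-1)^j$. That factor is absent from the formula established in \S5.2 there, which is
\eqref{goal}, and from the sequel \cite{W2}. We use the normalization without it.}
\begin{equation}\label{goal}
\exp^*_\Kato(z_{M,A})=\frac{M^{k-2-2j}}{(j-1)!}\,F^{(k-j)}_{c,A_1/M}\,E^{(j)}_{d,A_2/M}.
\end{equation}
From now on $r=k-j$ and $D=T\frac{d}{dT}$. The proof has three steps.

$\bullet$ The map $\exp^*_\Kato$ is induced by an explicit equivariant map to $K(1)$,
followed by $\rH^2(P,K(1))\cong K$. Suitably normalized, this last isomorphism commutes
with corestriction.

$\bullet$ Modulo $p^n$, the left side of \eqref{goal} is therefore a finite sum of values
of bilinear pairings $\langle\ ,\ \rangle_x$ on $\fK_N^*/(\fK_N^*)^{p^n}$. In that group a
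Siegel unit is a \emph{finite} product of elements $T_N(a,b)$ and $1-T_N(a,b)$.

$\bullet$ For $f_1,f_2\in\{T,1-T\}$, a calculation with rational functions
(Proposition~\ref{key}) gives
\[\bigl\langle f_1(T_N(x_1)),f_2(T_N(x_2))\bigr\rangle_x=\frac{M^{1-j}a_1^{r-1}}{(j-1)!}\,
(D\log f_1)(T_M(x_1))\,(D^j\log f_2)(T_M(x_2)).\]
Summing over the factors writes out the two $q$-expansions term by term.

\subsubsection{Survey of earlier methods}
The law is due to Kato \cite{K2}, who derives it from his generalized explicit reciprocity
law \cite{K1}. Scholl \cite{Sc} gives an account in weight $2$, and Fukaya \cite{Fu}
studies the same elements by means of Coleman power series for $K_2$. The closest work is
the direct computation sketched by Colmez \cite{Co} and carried out by Wang \cite{W}. Its
method is also followed in \cite{W2} and in the recent work of Burungale and Sangiovanni
Vincentelli \cite{BS} on theta classes. Like \cite{W}, we do not compare $\exp^*_\Kato$
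with the map of Bloch and Kato.

We take from Colmez and Wang the setting, the descent by the substitution
$(q,\z)\mapsto(\tilde q,\tilde\z)$, the final comparison of $q$-expansions, and the
observation that the normalized trace separates the two rows when the determinant is a
unit. Writing the class modulo $p^n$ as a corestriction of symbols, and normalizing a dual
exponential by $\log\chi$, are ideas of Kato, also used in \cite{Sc}. The operator $\psi$ of
\S\ref{elementary} is the usual one of cyclotomic Iwasawa theory \cite{CC}.

The simplification comes from Lemma~\ref{residue}, which makes the dual exponential
computable modulo $p^n$, and from the resulting reduction to $T$ and $1-T$. The following
parts of \cite{W} become unnecessary: the theory of analytic $2$-cocycles and the passage to
the Lie algebra (\S4.1), the acyclicity of the kernel of the trace (\S4.2), the extended
logarithm and the period $\log\tilde q$ (\S3.3), the theta products in period rings, and the
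recursion modulo $(\partial_1,\partial_2-1)$ (\S5.2). The factors $1-\z^{b/N}$, whose
logarithmic series diverge, need no separate treatment. We use the definitions of \cite{W},
but none of its lemmas.

\section{Kato's Euler system}\label{system}

\subsection{Eisenstein series and the distribution $z_\Eis$}
Put $\ell_i=-D^i\log(1-T)\in(1-T)^{-i}\Z[T]$ for $i\ge1$. Let $s(a)=1$ if $a\ge0$ and
$s(a)=-1$ if $a<0$. We write $B_r$ for the Bernoulli polynomials and $\{\cdot\}$ for the
fractional part, and agree that $0^0=1$. For $y=(\alpha,\beta)\in\Z^2\setminus M\Z^2$, the
Eisenstein series of \cite[\S3]{K2} have the classical expansions
\begin{align}
E^{(j)}_{y/M}&=-\delta_{j,1}B_1(\{\tfrac\alpha M\})
 +\sum_{a\in\alpha+M\Z}s(a)^j\,\ell_j\bigl(T_M(a,\beta)^{s(a)}\bigr),\label{E}\\
M^{r-1}F^{(r)}_{y/M}&=-\frac{M^{r-1}}rB_r(\{\tfrac\alpha M\})
 +\sum_{a\in\alpha+M\Z}s(a)^r|a|^{r-1}\ell_1\bigl(T_M(a,\beta)^{s(a)}\bigr),\label{F}
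\end{align}
which converge in $\fK_M^+$. For $j=2$ we have omitted from \eqref{E} a term independent of
$y$, which cancels in the following combinations:
\[E^{(j)}_{d,y/M}=d^2E^{(j)}_{y/M}-d^jE^{(j)}_{\langle d\rangle y/M},\qquad
F^{(r)}_{c,y/M}=c^2F^{(r)}_{y/M}-c^{2-r}F^{(r)}_{\langle c\rangle y/M}.\]
The Galois-invariant distribution $z_{\Eis,c,d}(k,j)$ takes values in modular forms of
weight $k$. For an integer $m\ge1$, its value on $m^{-1}(A+M\bM_2(\hat\Z))$ is
$m^{2+2j-k}$ times the right side of \eqref{goal}. Restricting it to
$\bM_2(\Q\otimes\hat\Z)^{(p)}$ and taking $q$-expansions gives $z^{(p)}_{\Eis,c,d}(k,j)$.

The constant terms require the moments of the Bernoulli measure (cf.\ \cite[Ch.~2]{La}).
For $\nu\in\Q/\Z$ put $B_{r,c}(\nu)=c^2B_r(\{\nu\})-c^{2-r}B_r(\{\langle c\rangle\nu\})$.

\begin{lemma}\label{bernoulli}
We have $B_{1,c}(a/N)\in\Z_p$, and
\[\lim_{n\to\infty}\ \sum_{0\le a<N,\ a\equiv\alpha\,(M)}a^{r-1}B_{1,c}(a/N)
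=\frac{M^{r-1}}r\,B_{r,c}(\alpha/M).\]
\end{lemma}
\begin{proof}
Let $0\le a,a'<N$ with $a'\equiv\langle c\rangle a\bmod N$, and write $a'=ca-Nh$ with
$h\in\Z_p$. Then $B_{1,c}(a/N)=ch-\binom c2$. Apply the $p$-adic estimate
$N^{r-1}B_r(a/N)=a^r/N-\frac r2a^{r-1}+O(N)$ to $a$ and to $a'$. This gives, uniformly
in $a$,
\[N^{r-1}B_{r,c}(a/N)=ra^{r-1}B_{1,c}(a/N)+O(N).\]
By the distribution relation for $B_r$, the left sides add up to $M^{r-1}B_{r,c}(\alpha/M)$.
\end{proof}

\subsection{Siegel units and the distribution $z_\Kato$}\label{siegel}
Let $y=(a,b)\in\Z^2\setminus N\Z^2$. For an integer $c$ prime to $6N$, the Siegel unit
$g_{c,y/N}$ is the value at $T=T_N(y)$ of
\[q^{\frac{c^2-1}{12}}(-T)^{\frac{c-c^2}2}\frac{\gamma(T)^{c^2}}{\gamma(T^c)},\qquad
\gamma(T)=\prod_{i\ge0}(1-q^iT)\prod_{i\ge1}(1-q^iT^{-1}).\]
These units are Galois equivariant and satisfy the distribution relations \cite[\S1]{K2}.
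For $c\in\Z_p^*$ one lets the integer tend to $\langle c\rangle$, and obtains
$g_{c,y/N}\in\Z_p\otimes\fK_N^*$ with the same properties. Since
$\gamma(qT)=-T^{-1}\gamma(T)$, we have, for $0\le a<N$ and up to a factor in $\pm q^{\Z_p}$,
\begin{equation}\label{product}
g_{c,y/N}=T_N(y)^{B_{1,c}(a/N)}\,\frac{\Theta(y)^{c^2}}{\Theta(\langle c\rangle y)},\qquad
\Theta(a,b)=\prod_{a'\in a+N\Z}\bigl(1-T_N(a',b)^{s(a')}\bigr).
\end{equation}
Here $\Theta(y)$ depends only on $y$ modulo $N$.

Put $U_i=A_i+M\Z_p^2$. The rule $\mu_1(y+N\Z_p^2)=g_{c,y/N}$, for $y\in A_1+M\Z^2$ and
$n\ge0$, defines a $P$-invariant distribution on $U_1$ with values in $\Z_p\otimes L^*$.
Define $\mu_2$ on $U_2$ in the same way, using $d$. Kummer theory gives classes
$\Kum(\mu_i)$ in the first cohomology of $G$ with coefficients in $\Z_p(1)$-valued measures
on $U_i$. By the definition of $z_{\Kato,c,d}(k,j)$,
\[z_{M,A}=\int_{U_1\times U_2}w\cdot\Kum(\mu_1)\cup\Kum(\mu_2),\qquad
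w(x)=\frac{(a_1e_1+b_1e_2)^{k-2}}{(t\det x)^j}.\]
Note that $w(\sigma x)=\sigma w(x)$, and that $w$ is homogeneous of degree $r-2$ in $x_1$
and $-j$ in $x_2$.

The adelic Siegel distribution is invariant under rational homotheties. So, for $m$ prime
to $p$, the value of $z_{\Kato,c,d}(k,j)$ on $m^{-1}(A+M\bM_2(\hat\Z))$ is
$m^{2+2j-k}z_{M,A}$. Each test function on $\bM_2(\Q\otimes\hat\Z)^{(p)}$ is a combination
of characteristic functions of such sets, for every sufficiently divisible $M$. Hence
\eqref{goal} implies Theorem~\ref{main}.

\section{Fontaine's rings}

\subsection{Lifting the multiplicative group}
By \eqref{gauss}, $\mathcal O_{L^+}/p$ is spanned by monomials $aq^\nu$ with
$a\in\Q_p(\z^{1/Mp^\infty})$. They are $p$-th powers, because that field has perfectoid
completion. Moreover $\mathcal O_L/p$ is a localization of $\mathcal O_{L^+}/p$. So $L^+$
and $L$ are perfectoid, as is $C$.

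For $\nu\in\frac1M\Z[\frac1p]$, let $\tilde q^\nu,\tilde\z^\nu\in\Ainf(L^+)$ be the
Teichm\"uller lifts of $(q^{\nu/p^i})_i$ and $(\z^{\nu/p^i})_i$. We identify $t$ with
$\log\tilde\z$, so that $\tilde\z^\nu=\z^\nu e^{\nu t}$. We use the following basic facts
for $S=L^+,L,C$ (\cite[\S3]{S1}, \cite[\S6]{S2}). The map $\theta:\Ainf(S)\to\mathcal O_S$
is onto, and its kernel is generated by the non-zero-divisor
$\xi=(\tilde\z-1)/(\tilde\z^{1/p}-1)$. The quotient $t/\xi$ is a unit of $\Bdr(S)$. A
perfectoid field has the same value group as its tilt. Thus $\Bdr(S)/t^h$ is a Banach space
with $h$ graded pieces isomorphic to $S$, and $\Bdr(L^+)\subset\Bdr(L)\subset\Bdr(C)$ are
closed subrings.\footnote{These are the rings of \cite{W}:
$\Bdr(\fK^+_{Mp^\infty})=\Bdr(L^+)$ and $\Bdr(\ol\fK^+)=\Bdr(C)$. Indeed the integral
closure $\ol\fK^+$ of $\fK^+$ is dense in $C$. Its field of fractions is dense, and for
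$0\ne y\in\ol\fK^+$ the element $1/y$ is a limit of roots of $p^iX^2-yX+1$, which lie in
$\ol\fK^+$.} A subset is called bounded if it is bounded modulo every $t^h$.

Let $\cA\subset\Bdr(L)$ be the ring of sums $\sum_{i\ge0}y_i(\xi/p)^i$ with
$y_i\in\Ainf(L)$. It is bounded and stable under $P$. The set
\[W=1+(\xi/p)\cA=\{y\in\cA:\theta(y)=1\}\]
is a $\Z_p$-module, by the binomial series. Hence $y\in\cA$ is a unit as soon as
$\theta(y)\in\mathcal O_L^*$. Modulo $t^h$ the logarithm on $W$ is a polynomial, so
$\cW=\log W$ is a bounded $\Z_p$-submodule of $t\Bdr(L)$. Put
$\Omega=\cA^*\cdot[L^{\flat*}]\subset\Bdr(L)^*$.

\begin{lemma}\label{lift}
{\rm(i)} The sequence $1\to W\to\Omega\xrightarrow{\theta}L^*\to1$ is exact. The same holds
with $C$ in place of $L$.

{\rm(ii)} If $y\in\Ainf(L)$ and $v_p(\theta(y))\le1$, then $y\in\Omega$.
\end{lemma}
\begin{proof}
(i) Every element of $L^*$ is the product of a unit and some $\theta([z])$, which gives
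surjectivity. If $y\in\cA^*$ and $\theta(y[z])=1$, then $z$ is a unit, so $y[z]\in W$.

(ii) Choose $y'\in\Ainf(L)$ with $\theta(yy')=p$. Then $yy'\in pW$. So, in $\cA$, the
element $y$ divides $p$, hence $\xi$, hence every element of $\Ainf(L)$ whose image is
divisible by $\theta(y)$. Choose $z$ with $v_p(\theta([z]))=v_p(\theta(y))$. The same
argument applies to $[z]$, so $y$ and $[z]$ divide each other in $\cA$.
\end{proof}

\subsection{Tate's normalized trace}
Since $q/p$ lifts to $\Ainf(L)$, we have $\tilde q/p\in\cA$. Therefore $q\mapsto\tilde q$
sends the valuation ring $\Z_p[q/p]_{(p)}$ of $\Q_p(q)$ into the bounded ring $\cA$. It
extends to $\fK$ by continuity, and then to $K$ by $q^{1/M}\mapsto\tilde q^{1/M}$ and
$\z^{1/M}\mapsto\z^{1/M}$. Through this section of $\theta$ we regard $K[[t]]$ as a subring
of $\Bdr(L)$.

By \eqref{gauss}, $\partial=q\frac d{dq}$ is continuous on $K$, so the substitution
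$f(qe^{vt})=e^{vt\partial}f$ makes sense for $v\in\Q_p$. The subring $K[[t]]$ is stable
under $P$, and
\begin{equation}\label{action}
(\sigma f)(q,t)=f\bigl(qe^{u(\sigma)t},\chi(\sigma)t\bigr).
\end{equation}
Indeed both sides are continuous ring homomorphisms in $f$, and they agree on
$\Q_p(\z^{1/M})$, on $q^{1/M}$ and on $t$.

\begin{lemma}\label{trace}
There is a unique continuous $K[[t]]$-linear projection $\bR_M:\Bdr(L)\to K[[t]]$ that kills
$\tilde q^\nu\tilde\z^{\nu'}$ whenever $(\nu,\nu')\notin\frac1M\Z^2$. It commutes with $P$.
\end{lemma}
\begin{proof}
Let $J=\frac1M\Z[\frac1p]\cap[0,\frac1M)$. The $\z^{\nu'}$, $\nu'\in J$, form an integral
basis of $\Q_p(\z^{1/Mp^\infty})$ over $\Q_p(\z^{1/M})$. By \eqref{gauss}, the
$q^\nu\z^{\nu'}$ with $\nu,\nu'\in J$ are then orthogonal over $\Q_p(\z^{1/M})[q^{1/M}]$,
hence over $K$. So they form a Banach basis of $L$ over $K$. Their lifts
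$\tilde q^\nu\tilde\z^{\nu'}$ are bounded. By induction on $h$, the
$t^i\tilde q^\nu\tilde\z^{\nu'}$ with $i<h$ form a Banach basis of $\Bdr(L)/t^h$ over $K$.
Let $\bR_M$ be the projection onto the terms with $\nu=\nu'=0$. It has the stated values
because $\tilde q^{1/M}$ and $\tilde\z^{1/M}$ are units of $K[[t]]$. Finally, $P$ permutes
the monomials with $(\nu,\nu')\notin\frac1M\Z^2$ up to factors in $e^{\Z_pt}$, so it
preserves the kernel as well as the image.
\end{proof}

\section{Cohomology of the group $P$}

\subsection{The fundamental class}
Put $\eta_N=\frac uN\cup\frac{\log\chi}N\in\rH^2(P_N,\Z_p(1))$.

\begin{lemma}\label{fundamental}
{\rm(i)} Let $Y$ be $\Z_p$, $K$, a lattice $\Lambda=p^{-m}\mathcal O_K$, or
$\Lambda/p^n\Lambda$, with trivial action. Then $y\mapsto y\eta_N$ is an isomorphism
$Y\cong\rH^2(P_N,Y(1))$.

{\rm(ii)} The corestriction of $\eta_N$ to $P$ is $\eta_M$.

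{\rm(iii)} Let $x\in\bM_2(\Z)$ and $\eps_i=(a_iu+b_i(\chi-1))/N$. Modulo $p^n$, the $\eps_i$
are homomorphisms on $P_N$ and $\eps_1\cup\eps_2=(\det x)\,\eta_N$.
\end{lemma}
\begin{proof}
(i) The group $P_N$ is an extension of $\Gamma=1+N\Z_p$ by $U=N\Z_p$. Both are isomorphic
to $\Z_p$, by $(\log\chi)/N$ and $u/N$, and $\Gamma$ acts trivially on $\Hom(U,Y(1))$. The
Hochschild--Serre spectral sequence gives
$\rH^2(P_N,Y(1))=\Hom(\Gamma,\Hom(U,Y(1)))=Y\eta_N$.

(ii) We have $\res\eta_M=p^{2n}\eta_N$ and $\cor\circ\res=p^{2n}$, and $\rH^2(P,\Z_p(1))$
has no torsion.

(iii) Modulo $p^{n+1}$, both $u/N$ and $(\chi-1)/N\equiv(\log\chi)/N$ are homomorphisms.
For such a homomorphism $\eps$, the square $\eps\cup\eps$ is, modulo $p^n$, the coboundary
of $-\binom\eps2$. The claim follows by bilinearity and anticommutativity.
\end{proof}

\subsection{An equivariant residue}
Write $[t^1]f$ for the coefficient of $t$ in $f$. On
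$K[[t]]\otimes V_{k,j}=t^{2-j}K[[t]]\otimes\Sym^{k-2}V_p$, define a continuous
$\Q_p$-linear map $\rho$ with values in $K$ by
\[\rho\bigl(f\,(ae_1+be_2)^{k-2}\bigr)
=[t^1]\sum_{i=0}^{k-2}a^{k-2-i}\,\frac{(-bt\partial)^i}{i!}f.\]
This is well defined, since the right side is a homogeneous polynomial of degree $k-2$
in $(a,b)\in\Q_p^2$.

\begin{lemma}\label{residue}
{\rm(i)} The map $\rho:K[[t]]\otimes V_{k,j}\to K(1)$ commutes with $P$.

{\rm(ii)} Let $x\in\bM_2(\Z)$ and $Z_i=T_M(x_i)$, and let $\varphi_i\in\Q(T)$ have no pole
at $Z_i$. Put $f=\varphi_1(Z_1e^{b_1t/M})\,\varphi_2(Z_2e^{b_2t/M})$. For $0\le m\le j-1$,
\[\rho\bigl(t^{1-m}f\,(a_1e_1+b_1e_2)^{k-2}\bigr)
=\frac{a_1^{k-2-m}(\det x)^m}{M^m\,m!}\;\varphi_1(Z_1)\,(D^m\varphi_2)(Z_2).\]
\end{lemma}
\begin{proof}
(i) Terms with $i>j-1$ do not contribute to $[t^1]$, and $j-1\le k-2$. So for $a\neq0$ we
may complete the exponential series:
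\[\rho\bigl(f\,(ae_1+be_2)^{k-2}\bigr)=a^{k-2}\,[t^1]f(qe^{-bt/a},t).\]
Applying $\sigma$ replaces $b$ by $au+b\chi$ and $f$ by \eqref{action}. The right side
becomes $a^{k-2}[t^1]f(qe^{-b\chi t/a},\chi t)$, that is, it is multiplied by $\chi$. The
vectors with $a\ne0$ span $\Sym^{k-2}V_p$, whence (i).

(ii) Let $D_1,D_2$ be the operator $D$ in the two variables of
$\varphi_1\otimes\varphi_2$. Under evaluation at $(Z_1,Z_2)$, the derivation $\partial$
corresponds to $(a_1D_1+a_2D_2)/M$. The series $f$ is the value of
$e^{t\partial'}(\varphi_1\otimes\varphi_2)$, where $\partial'=(b_1D_1+b_2D_2)/M$. As
$m\le k-2$, the operator to be applied to $\varphi_1\otimes\varphi_2$ is
\[\sum_{i=0}^ma_1^{k-2-i}\,\frac{(-b_1\partial)^i}{i!}\,\frac{(\partial')^{m-i}}{(m-i)!}
=a_1^{k-2-m}\,\frac{(a_1\partial'-b_1\partial)^m}{m!},\]
and $a_1\partial'-b_1\partial=(\det x)D_2/M$.
\end{proof}

\section{Kato's explicit reciprocity law}

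\subsection{Construction of the dual exponential map}\label{dualexp}
The map $\lambda=\rho\circ\bR_M:\Bdr(L)\otimes V_{k,j}\to K(1)$ is continuous and commutes
with $P$. For $\tilde z\in\rH^2(P,\Bdr(L)\otimes V_{k,j})$, Lemma~\ref{fundamental}(i) lets
us define $\exp^*_\Kato(\tilde z)\in K$ by
\begin{equation}\label{defexp}
\lambda(\tilde z)=\exp^*_\Kato(\tilde z)\cdot(u\cup\log\chi)
=M^2\exp^*_\Kato(\tilde z)\cdot\eta_M.
\end{equation}

On classes with coefficients in $\Bdr(L^+)\otimes V_{k,j}$, this is the map of
\cite[\S5.1]{W}. There one applies $\bR_M$ and passes to finite-dimensional truncations $Y$.
One then applies the natural map $\rH^2(P,Y)\to Y/(\partial_1,\partial_2-1)$, where
$\partial_1,\partial_2$ are the derivatives of the action in the coordinates $u$ and
$\log\chi$. This map sends an analytic cocycle to its coefficient of
$u(\sigma)\log\chi(\tau)$ minus that of $\log\chi(\sigma)\,u(\tau)$. Finally one inverts
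$f\mapsto fte_1^{k-2}$. Now $\rho$ kills the images of $\partial_1$ and $\partial_2-1$, by
equivariance, and $\rho(fte_1^{k-2})=f$. So the last step is $\rho$. By naturality we may
apply $\rho$ first, and $f\cdot(u\cup\log\chi)$ is then sent to $f$, as in \eqref{defexp}.

Let $z\in\rH^2(G,V_{k,j})$, and suppose that its image in
$\rH^2(G,\Bdr(C)\otimes V_{k,j})$ is the inflation of $\tilde z$. One puts
$\exp^*_\Kato(z)=\exp^*_\Kato(\tilde z)$. To see that the choice of $\tilde z$ does not
matter, let $H=\ker(G\to P)$. As $L$ is perfectoid, $C^H=L$ and $\rH^1(H,C)=0$ (Tate's
theorem, in the generality of \cite[Lemma~4.10]{S2}). By d\'evissage,
$(\Bdr(C)/t^j)^H=\Bdr(L)/t^j$ and $\rH^1(H,\Bdr(C)/t^j)=0$. So inflation is injective on
$\rH^2(P,(\Bdr(L)/t^j)\otimes V_{k,j})$, and $\lambda$ factors through these coefficients.
Tate's theorem is used nowhere else.

\subsection{Application to Kato's Euler system}

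\subsubsection{Construction of a $2$-cocycle}
Tensor the sequence of Lemma~\ref{lift}(i) with $\Z_p$, and extend $\log$ linearly to
$\Z_p\otimes W\to\cW$. The connecting map is a $\Z_p$-linear map
\[\kappa:\Z_p\otimes\fK_N^*\to\rH^1(P_N,\cW),\qquad
\kappa(g)=\bigl[\sigma\mapsto\log(\sigma\tilde g/\tilde g)\bigr],\]
where $\tilde g\in\Z_p\otimes\Omega$ is any lift of $g$.

The locally constant functions $U_i\to\Z$ form a free abelian group. So $\mu_i$ lifts to a
distribution $\tilde\mu_i$ with values in $\Z_p\otimes\Omega$. Then
$\kappa_i(\sigma)=\log(\sigma\tilde\mu_i/\tilde\mu_i)$ is a $1$-cocycle with values in
$\cW$-valued distributions, and its value on each compact open set is continuous in
$\sigma$. Since $\cW$ is bounded, the Riemann sums for
\[(\sigma,\tau)\longmapsto\int_{U_1\times U_2}w\cdot\kappa_1(\sigma)\otimes\sigma\kappa_2(\tau)\]
converge uniformly in $t^{2-j}\Bdr(L)\otimes\Sym^{k-2}V_p$. We obtain a continuous
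$2$-cocycle. Let $\tilde z\in\rH^2(P,\Bdr(L)\otimes V_{k,j})$ be its class.

\begin{lemma}\label{descent}
The class $\tilde z$ inflates to the image of $z_{M,A}$, and it comes from
$\rH^2(P,\Bdr(L^+)\otimes V_{k,j})$.
\end{lemma}
\begin{proof}
Changing $\tilde\mu_i$ changes $\kappa_i$ by the coboundary of a bounded distribution, so
$\tilde z$ does not depend on the lifts. The same is true over $C$. There we may lift
$\mu_i$ to $\Z_p\otimes C^{\flat*}$ and take Teichm\"uller representatives, and $\kappa_i$
is then the Kummer cocycle. This proves the first claim.

By \eqref{product}, the values of $\mu_i$ are built from the $q^\nu$ and from units of
$L^+$ with valuation in $[0,1]$. By Lemma~\ref{lift}(ii), we may thus take $\tilde\mu_i$
with values in $\Z_p\otimes\Omega^+$, where
$\Omega^+=\Omega\cap\bigcup_\nu\tilde q^\nu\Bdr(L^+)^*$. This group is stable under $P$, and
$\Omega^+\cap W\subset1+t\Bdr(L^+)$ because $q$ is not invertible in $L^+$. The second claim
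follows.
\end{proof}

\subsubsection{Reduction modulo $p^n$}
Fix a lattice $\Lambda=p^{-m_0}\mathcal O_K$, independent of $n$, that contains
$1/((j+1)!\,M^{2j})$ and all the elements $\lambda(y_1y_2\,t^{-j}e_1^{k-2-i}e_2^i)$ with
$y_1,y_2\in\cW$. This is possible because $\cW$ is bounded. For $x\in\GL_2(\Z_p)$, consider
\[\Phi_x:\cW\times\cW\to(\Lambda/p^n\Lambda)(1),\qquad
\Phi_x(y_1,y_2)=\lambda(y_1y_2\,w(x)).\]
This pairing depends only on $x$ modulo $N\Z_p$, and
$\Phi_{\sigma x}(\sigma y_1,\sigma y_2)=\sigma\Phi_x(y_1,y_2)$ for $\sigma\in P$. In
particular it commutes with $P_N$. For $g_1,g_2\in\Z_p\otimes\fK_N^*$, define
$\langle g_1,g_2\rangle_x\in\Lambda/p^n\Lambda$ by
\[\Phi_x\bigl(\kappa(g_1)\cup\kappa(g_2)\bigr)=\langle g_1,g_2\rangle_x\;\eta_N.\]
This symbol is $\Z_p$-bilinear, so it kills $p^n$-th powers. The homogeneity of $w$ gives
\begin{equation}\label{homog}
\langle\ ,\ \rangle_x=l_1^{2-r}\,l_2^{\,j}\,\langle\ ,\ \rangle_{x'}\qquad
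\text{if } x'_i\equiv l_ix_i \bmod N\Z_p^2,\quad l_i\in\Z_p^*.
\end{equation}

\begin{lemma}\label{shapiro}
We have $M^2\exp^*_\Kato(z_{M,A})\in\Lambda$ and, modulo $p^n\Lambda$,
\[M^2\exp^*_\Kato(z_{M,A})=\sum_x\langle g_{c,x_1/N},\,g_{d,x_2/N}\rangle_x,\]
where $x_i=(a_i,\beta_i)$, with $0\le a_i<N$ and $a_i\equiv\alpha_i\bmod M$.
\end{lemma}
\begin{proof}
Let $\mathcal X$ be the finite set of classes of $U_1\times U_2$ modulo $N\Z_p$. The cocycle
that defines $\lambda(\tilde z)$ has values in $\Lambda(1)$, and modulo $p^n$ it equals its
Riemann sum over $\mathcal X$. The terms of this sum form a $2$-cocycle with values in the
$P$-module of maps $\mathcal X\to(\Lambda/p^n\Lambda)(1)$. For $x\in A+M\bM_2(\Z)$, the
restriction to $P_N$ of the term indexed by $x$ represents
$\Phi_x(\kappa(g_{c,x_1/N})\cup\kappa(g_{d,x_2/N}))$.

An element of $P$ fixes the first column of $x$ and adds
$x\bigl(\begin{smallmatrix}u\\ \chi-1\end{smallmatrix}\bigr)$ to the second. As $x$ is
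invertible, $P/P_N$ acts freely on $\mathcal X$, and the matrices in the statement represent
the orbits. By Shapiro's lemma,
\[\lambda(\tilde z)=\sum_x\cor\bigl(\langle g_{c,x_1/N},g_{d,x_2/N}\rangle_x\,\eta_N\bigr)
\quad\text{in }\rH^2(P,(\Lambda/p^n\Lambda)(1)).\]
We conclude by Lemma~\ref{fundamental}(ii), \eqref{defexp} and Lemma~\ref{descent}.
\end{proof}

\subsubsection{The elementary symbols}\label{elementary}

\begin{prop}\label{key}
Let $x\in\bM_2(\Z)$, with $\det x$ prime to $p$ and $a_1,a_2\ge0$, and put $Z_i=T_M(x_i)$.
If $f_1,f_2\in\{T,1-T\}$, then in $\Lambda/p^n\Lambda$
\[\bigl\langle f_1(T_N(x_1)),f_2(T_N(x_2))\bigr\rangle_x
=\frac{M^{1-j}}{(j-1)!}\;a_1^{r-1}\,(D\log f_1)(Z_1)\,(D^j\log f_2)(Z_2).\]
\end{prop}
\begin{proof}
Put $X_i=\tilde q^{a_i/N}\tilde\z^{b_i/N}$, so that $X_i^{p^n}=Z_ie^{b_it/M}\in K[[t]]$.
Either $a_i>0$, or $a_i=0$ and $p\nmid b_i$. In both cases $1-T_N(x_i)$ and $1-Z_i$ have
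valuation in $[0,1]$. Hence $1-X_i^{p^n}$ is a unit of $K[[t]]$, and $f_i(X_i)\in\Omega$ by
Lemma~\ref{lift}. For $\sigma\in P_N$ we have $\sigma X_i=X_ie^{\eps_i(\sigma)t}$, with
$\eps_i$ as in Lemma~\ref{fundamental}(iii). By Taylor's formula, $\kappa(f_i(T_N(x_i)))$ is
represented by
\[\omega_i(\sigma)=\sum_{h\ge1}\frac{(\eps_i(\sigma)t)^h}{h!}\,(D^h\log f_i)(X_i).\]

We first apply $\bR_M$. Since $\frac1{1-T}=\frac{1+T+\dots+T^{p^n-1}}{1-T^{p^n}}$, every
$\varphi\in\Z[T,\frac1{1-T}]$ is uniquely of the form
$\sum_{0\le l<p^n}T^l\varphi^{(l)}(T^{p^n})$, with the $\varphi^{(l)}$ in the same ring. Put
$\psi\varphi=\varphi^{(0)}$. Then $\psi D=p^nD\psi$, and $\psi$ fixes $1$ and
$\frac T{1-T}$. Therefore
\[\psi(D^h\log f_i)=p^{n(h-1)}D^h\log f_i.\]
As $x$ is invertible modulo $p^n$, the trace $\bR_M$ kills $X_1^{l_1}X_2^{l_2}$ for
$0\le l_1,l_2<p^n$, unless $l_1=l_2=0$. By $K[[t]]$-linearity,
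\[\bR_M\bigl(\varphi_1(X_1)\varphi_2(X_2)\bigr)
=(\psi\varphi_1)(X_1^{p^n})\,(\psi\varphi_2)(X_2^{p^n}).\]

We now apply $\rho$. The last three formulas and Lemma~\ref{residue}(ii) give the exact
identity
\[\lambda\bigl(\omega_1(\sigma)\omega_2(\tau)w(x)\bigr)
=\sum_{\substack{h_1,h_2\ge1\\ h_1+h_2\le j+1}}
p^{n(h_1+h_2-2)}\,\eps_1(\sigma)^{h_1}\eps_2(\tau)^{h_2}\,Q_{h_1,h_2},\]
where, with $m=j+1-h_1-h_2$,
\[Q_{h_1,h_2}=\frac{a_1^{k-2-m}(\det x)^{m-j}}{h_1!\,h_2!\,m!\,M^m}\,
(D^{h_1}\log f_1)(Z_1)\,(D^{h_2+m}\log f_2)(Z_2).\]
We have $v_p((D^h\log f_i)(Z_i))\ge-h$, so $(j+1)!\,M^{2j}Q_{h_1,h_2}$ is integral and
$Q_{h_1,h_2}\in\Lambda$. Modulo $p^n\Lambda$ only the term $h_1=h_2=1$ survives:
\[\Phi_x(\omega_1(\sigma),\omega_2(\tau))=\eps_1(\sigma)\eps_2(\tau)\,Q_{1,1}.\]
Finally, $\sigma\omega_2(\tau)=\omega_2(\sigma\tau)-\omega_2(\sigma)$ and $\eps_2$ is
additive modulo $p^n$. By Lemma~\ref{fundamental}(iii),
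\[\Phi_x(\omega_1\cup\omega_2)=Q_{1,1}\,\eps_1\cup\eps_2=Q_{1,1}(\det x)\,\eta_N,\]
and $Q_{1,1}\det x$ is the asserted value.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{main}}
Fix $n$ and insert \eqref{product} into Lemma~\ref{shapiro}. In $\fK_N$, the elements $-1$
and $q$ are $p^n$-th powers, and so are all sufficiently distant tails of the products
$\Theta$. We may therefore drop $\pm q^{\Z_p}$, truncate the products anywhere far enough
out, and expand by bilinearity.

Each remaining factor of $g_{c,x_1/N}$ is a power of some $f(T_N(x_1'))$, where the first
entry of $x_1'$ is nonnegative and $x_1'\equiv l_1x_1\bmod N\Z_p^2$. The list is as follows;
in the last line $b$ is a fixed integer congruent to $\langle c\rangle\beta_1$ modulo $N$.
\[\begin{array}{c|l|c|c}
f& x_1'& l_1&\text{exponent}\\ \hline
T& (a_1,\beta_1)&1&B_{1,c}(a_1/N)\\
1-T& s(a)\,(a,\beta_1),\quad a\equiv a_1\bmod N& s(a)&c^2\\
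1-T& s(a)\,(a,b),\quad a\equiv\langle c\rangle a_1\bmod N& s(a)\,c&-1
\end{array}\]
The factors of $g_{d,x_2/N}$ are listed in the same way. Apply \eqref{homog} and
Proposition~\ref{key} to each pair of factors. The result is a product of a term depending
on the first factor and a term depending on the second. Hence
\[M^2\exp^*_\Kato(z_{M,A})\equiv\frac{M^{1-j}}{(j-1)!}\,S_1S_2\pmod{p^n\Lambda},\]
where, summing over the $a_i$ of Lemma~\ref{shapiro} and over the factors,
\begin{align*}
S_1&=\sum(\text{exponent})\cdot l_1^{2-r}\,(a_1')^{r-1}\,(D\log f)(T_M(x_1')),\\
S_2&=\sum(\text{exponent})\cdot l_2^{\,j}\,(D^j\log f)(T_M(x_2')).
\end{align*}
The untruncated series converge in $K$ and $p^n\Lambda$ is closed, so the truncation can now
be removed.

As $a_1$ varies, the integer $a$ in the second line of the table runs once through
$\alpha_1+M\Z$. In the third line it runs once through the class of
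$\langle c\rangle\alpha_1$ modulo $M$. Since $D\log(1-T)=-\ell_1$, these two lines
contribute to $S_1$ the series in \eqref{F} for $A_1$ and for $\langle c\rangle A_1$,
multiplied by $-c^2$ and by $c^{2-r}$ respectively. The first line contributes
$\sum a_1^{r-1}B_{1,c}(a_1/N)$, which tends to $\frac{M^{r-1}}rB_{r,c}(\alpha_1/M)$ by
Lemma~\ref{bernoulli}. Thus
\[\lim_{n\to\infty}S_1=-M^{r-1}F^{(r)}_{c,A_1/M}.\]
Likewise, the factors $1-T$ contribute to $S_2$ the series in \eqref{E} for $A_2$ and for
$\langle d\rangle A_2$, multiplied by $-d^2$ and by $d^j$. The factors $T$ contribute
$\delta_{j,1}\sum B_{1,d}(a_2/N)=\delta_{j,1}B_{1,d}(\alpha_2/M)$. Thus
\[S_2=-E^{(j)}_{d,A_2/M}.\]
The lattice $\Lambda$ does not depend on $n$. Letting $n\to\infty$, we obtain
\[\exp^*_\Kato(z_{M,A})=\frac{M^{r-j-2}}{(j-1)!}\,F^{(r)}_{c,A_1/M}\,E^{(j)}_{d,A_2/M}.\]
Since $r=k-j$, this is \eqref{goal}, and Theorem~\ref{main} is proved. \qed

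\begin{thebibliography}{99}
\bibitem{BS} A. Burungale, M. Sangiovanni Vincentelli, \emph{Theta classes on modular curves
and Euler systems II: A rank-zero $p$-adic Gross--Zagier formula and applications},
arXiv:2612.04472.
\bibitem{CC} F. Cherbonnier, P. Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations
$p$-adiques d'un corps local}, J. Amer. Math. Soc. 12 (1999), 241--268.
\bibitem{Co} P. Colmez, \emph{La conjecture de Birch et Swinnerton-Dyer $p$-adique},
S\'eminaire Bourbaki, exp.~919, Ast\'erisque 294 (2004), 251--319.
\bibitem{Fu} T. Fukaya, \emph{Coleman power series for $K_2$ and $p$-adic zeta functions of
modular forms}, Doc. Math., Extra Volume Kato (2003), 387--442.
\bibitem{K1} K. Kato, \emph{Generalized explicit reciprocity laws}, Adv. Stud. Contemp.
Math. (Pusan) 1 (1999), 57--126.
\bibitem{K2} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular
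forms}, Ast\'erisque 295 (2004), 117--290.
\bibitem{La} S. Lang, \emph{Cyclotomic fields I and II}, Graduate Texts in Math. 121,
Springer, 1990.
\bibitem{Sc} A. J. Scholl, \emph{An introduction to Kato's Euler systems}, in Galois
representations in arithmetic algebraic geometry, London Math. Soc. Lecture Note Ser. 254
(1998), 379--460.
\bibitem{S1} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012), 245--313.
\bibitem{S2} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum
Math. Pi 1 (2013), e1.
\bibitem{W} S. Wang, \emph{Le syst\`eme d'Euler de Kato}, J. Th\'eor. Nombres Bordeaux 25
(2013), no.~3; arXiv:1211.3767.
\bibitem{W2} S. Wang, \emph{Le syst\`eme d'Euler de Kato en famille (I)}, arXiv:1211.4256.
\end{thebibliography}
\end{document}
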